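\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Chavel's conjecture up to a universal dilation]{Chavel's conjecture holds up to a universal dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavel conjectured that the Neumann heat kernel of a convex domain decreases when the domain is enlarged. This is false in general. By theorems of Chavel and Kendall, it is true when the two domains are separated by a Euclidean ball centered at one of the two points.

We prove that the ball can be replaced by a centrally symmetric convex body of any shape and position, at the cost of a dilation by an absolute constant. If the smaller domain lies in $z_0+K$ and the larger one contains $z_0+8000K$, then Chavel's inequality holds at all times and for all pairs of points, in every dimension. The proof rests on dimension-free upper and lower bounds for the Neumann heat kernel in terms of Gaussian measures of convex sets.

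We also show that the centered Euclidean ball is the only smooth body for which no dilation is needed, and that if $K$ is not required to be symmetric, then no dilation suffices, even up to a multiplicative constant in the inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_D(t,x,y)$ be the Neumann heat kernel of a convex domain $D\subset\R^d$, that is, the transition density of reflecting Brownian motion in $D$. Chavel (\cite{Chavel}) conjectured that for convex domains $D_2\subset D_1$ one has
\begin{equation}\label{chavel}
p_{D_1}(t,x,y)\le p_{D_2}(t,x,y),\qquad t>0,\quad x,y\in D_2 .
\end{equation}
Bass and Burdzy (\cite{BB}) gave counterexamples, so the problem is to find the hypotheses under which \eqref{chavel} holds.

The main known hypothesis is the \emph{ball condition}: $D_2\subset B\subset D_1$ for a Euclidean ball $B$ centered at $x$ or at $y$. Its sufficiency is due to Chavel (\cite{Chavel}) when $D_1=B$ and to Kendall (\cite{Kendall}) when $D_2=B$. Pascu (\cite{Pascu}) obtained both results from a mirror coupling of reflecting Brownian motions living in different domains, and asked for other classes of domains. Carmona and Zheng (\cite{CZ}) proved \eqref{chavel} for small times under a strict inclusion, and Hsu (\cite{Hsu}) treated certain subdomains of a parallelepiped. For general nested convex domains, the estimates of Li and Yau (\cite{LY}) give \eqref{chavel} only up to a dimensional factor and a change of time. Dimensional constants also appear in the uniform bounds of Frank and Larson (\cite{FL}) and in Funano's comparison of Neumann eigenvalues (\cite{Funano}).

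The ball condition forces $D_1$ to be, in every direction, at least as wide as $D_2$ is long. In this paper we remove this restriction. We show that \eqref{chavel} holds as soon as, \emph{for some norm on $\R^d$, the domain $D_2$ lies in a ball of radius $1$ and $D_1$ contains the concentric ball of radius $8000$}. The constant depends neither on the norm nor on the dimension, and the center is arbitrary.

The heat equation is not affinely invariant, and the mirror coupling compares Euclidean distances, so a different method is needed. The main difficulty is that no multiplicative constant may be lost, because the ratio of the two sides of \eqref{chavel} tends to $1$ as $t\to0$. Moreover, in a thin domain $\sqrt t$ can be much larger than the width and much smaller than $|x-y|$. We handle all regimes at once by showing that the ratio of $p_D$ to the free heat kernel lies between the reciprocals of the Gaussian measures of two convex sets.

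Both bounds come from differentiating an $L^q$ norm with a time-dependent exponent. This device goes back to Gross (\cite{Gross}). It was used for Gaussian bounds by Davies (\cite{Davies}) and for sharp Euclidean bounds by Bakry, Concordet and Ledoux (\cite{BCL}). Exponents below one appear in \cite{Borell} and \cite{BBG}. What is new here is the choice of the weights and a dimension-free estimate of the boundary term.

The paper is organized as follows. Section \ref{sec:prelim} collects the known results that we use.

In Section \ref{sec:main} we state the main result (Theorem \ref{main}) and the heat kernel bounds behind it (Theorem \ref{bounds}). We prove the lower bound in Section \ref{sec:lower}, the estimate of the boundary term in Section \ref{sec:boundary}, and the upper bound in Section \ref{sec:upper}. The main result is deduced in Section \ref{sec:proof}.

In Section \ref{sec:ext} we derive a two-sided estimate for symmetric domains, and then show that the hypotheses of Theorem \ref{main} are needed. Theorem \ref{converse} is a converse to the theorems of Chavel and Kendall: among smooth bodies, the dilation can be omitted only for the centered Euclidean ball. Theorem \ref{nonsym} shows that the symmetry cannot be omitted, and that \eqref{chavel} fails in general even up to a multiplicative constant.

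\section{The Neumann heat kernel and Gaussian measures}\label{sec:prelim}

A \emph{convex domain} is a nonempty open convex subset of $\R^d$. We call it \emph{smooth} if it is bounded and has $C^\infty$ boundary. In this case $n$ denotes the outward unit normal and $dS$ the surface measure, and
\begin{equation}\label{normal}
(z-w)\cdot n(z)\ge0,\qquad z\in\partial D,\quad w\in\overline D .
\end{equation}
A \emph{symmetric body} is a bounded convex domain $K$ with $K=-K$. Its support function is $h_K(e)=\sup_{v\in K}v\cdot e$.

All heat kernels refer to the operator $\frac12\Delta$, and
\[
p(t,x,y)=(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}
\]
is the free one. If $D$ is a smooth convex domain, then $p_D$ is smooth and positive on $(0,\infty)\times\overline D\times\overline D$, and for every $\varepsilon>0$ there is $C=C(D,\varepsilon)$ such that
\begin{equation}\label{gauss}
p_D(t,x,y)\le C\,(1+t^{-d/2})\,e^{-|x-y|^2/((2+\varepsilon)t)}
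\end{equation}
(\cite[Theorem 3.2.9]{Davies}). This bound is used only to justify limits, and its constant does not enter the results.

Every convex domain is an increasing union of smooth ones. The following standard fact (compare \cite{BC}) lets us pass to the limit.

\begin{lemma}\label{approx}
If convex domains $D_k$ increase to $D$, then $p_{D_k}\to p_D$ locally uniformly on $(0,\infty)\times D\times D$.
\end{lemma}

\begin{proof}
The kernels are nonnegative solutions of $\partial_tu=\frac14(\Delta_x+\Delta_y)u$ and have integral $1$ in $y$. By interior estimates they are locally bounded and locally equicontinuous. To identify a limit, fix $\lambda>0$ and $h\in C_c(D)$, and let $u_k$ solve $\lambda u_k-\frac12\Delta u_k=h$ in $D_k$ with Neumann conditions. The norms $\|u_k\|_{H^1(D_k)}$ are bounded. Testing with restrictions of functions in $H^1(D)$ shows that every weak limit of $u_k$ solves the same problem in $D$. Uniqueness of the Laplace transform concludes the proof.
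\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. We need three known results.

The first is Pr\'ekopa's theorem (\cite{Prekopa}): marginals of log-concave functions are log-concave. For a symmetric body $K$, it shows that
\begin{equation}\label{prekopa}
(w,r)\mapsto-\log\gamma(rK-w)\quad\text{is convex on }\R^d\times(0,\infty).
\end{equation}
This function is even in $w$, so in particular
\begin{equation}\label{anderson}
\gamma(K-w)\le\gamma(K),\qquad w\in\R^d .
\end{equation}

The second is the theorem of Cordero-Erausquin, Fradelizi and Maurey (\cite{CFM}): for a symmetric body $K$,
\begin{equation}\label{Bthm}
\tau\mapsto-\log\gamma(e^\tau K)\quad\text{is convex on }\R .
\end{equation}

The third is the logarithmic Sobolev inequality for a Gaussian measure conditioned on a convex set. It follows from Gross's inequality \cite{Gross} and Caffarelli's contraction theorem \cite{Caffarelli}. Let $D$ be a smooth convex domain and let $\omega$ be the density of the normal law $N(c,\sigma^2I)$. If $\varphi$ is smooth and positive on $\overline D$ and $\int_D\varphi^2\omega=1$, then
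\begin{equation}\label{lsi}
\int_D\varphi^2\log(\varphi^2)\,\omega\le2\sigma^2\int_D|\nabla\varphi|^2\omega-\log\gamma\Big(\frac{D-c}{\sigma}\Big).
\end{equation}
For $c=0$, in terms of the probability density $\rho=\varphi^2\omega$, this reads
\begin{equation}\label{lsi2}
\int_D\rho\log\rho\le\int_D\Big(\frac{\sigma^2}{2}|\nabla\log\rho|^2+z\cdot\nabla\log\rho\Big)\rho-\log\int_De^{-|z|^2/(2\sigma^2)}dz .
\end{equation}

\section{Extension of the ball condition}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{main}
Let $D_1,D_2\subset\R^d$ be convex domains, $d\ge1$. Assume that there are a point $z_0\in\R^d$ and a symmetric body $K$ such that
\[
D_2\subset z_0+K\qquad\text{and}\qquad z_0+8000\,K\subset D_1 .
\]
Then $p_{D_1}(t,x,y)\le p_{D_2}(t,x,y)$ for all $t>0$ and all $x,y\in D_2$.
\end{theorem}

\begin{remark}
Neither domain has to be symmetric or smooth. If $D_2$ is any bounded convex domain and $z_0\in D_2$, one can take $K=D_2-D_2$. If $D_2$ is a symmetric body, the hypothesis is satisfied whenever $D_1\supset8000\,D_2$.
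\end{remark}

We will deduce the theorem from the following bounds, in which the dimension does not appear.

\begin{theorem}\label{bounds}
Let $D\subset\R^d$ be a convex domain, let $t>0$ and $x,y\in D$, and put $m=\frac12(x+y)$.
\begin{enumerate}
\item[i)] We have
\begin{equation}\label{lower}
p_D(t,x,y)\ge\frac{p(t,x,y)}{\gamma\big(2(D-m)/\sqrt t\,\big)} .
\end{equation}
\item[ii)] If $K$ is a symmetric body with $x,y\in m+K$ and $m+20K\subset D$, then
\begin{equation}\label{upper}
p_D(t,x,y)\le\frac{p(t,x,y)}{\gamma\big(K/(192\sqrt t\,)\big)} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The denominator in \eqref{lower} is the probability that the free Brownian bridge from $x$ to $y$ of duration $t$ is in $D$ at time $t/2$. Thus \eqref{lower} sharpens the classical inequality $p_D\ge p$ (\cite{Chavel}). The factor $2$ cannot be decreased. Indeed, in a half-space, with $x=y$ at distance $a$ from the boundary, $p_D/p=1+e^{-2a^2/t}$, and it suffices to let $t\to0$.
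\end{remark}

\begin{remark}\label{reduction}
By Lemma \ref{approx}, it is enough to prove Theorem \ref{bounds} for smooth convex domains. In part ii) one first replaces $K$ by $rK$ with $r<1$ close to $1$, so that $m+20rK$ lies in the approximating domains, and at the end one lets $r\to1$.
\end{remark}

In the rest of this section $D$ is a smooth convex domain and $t>0$ is fixed. A prime denotes the derivative in the variable $s\in(0,t/2)$, and
\[
\sigma^2=\sigma(s)^2=\frac{s(t-s)}{t}
\]
is the variance of the Brownian bridge at time $s$. Note that $\sigma$ increases from $0$ to $\sqrt t/2$.

\subsection{The lower bound}\label{sec:lower}

We choose coordinates so that $m=0$, that is, $y=-x$. Put
\[
Z(s)=\int_De^{-|z|^2/(2\sigma^2)}dz,\qquad G(s)=-\log\gamma(D/\sigma),
\]
so that $Z=(2\pi\sigma^2)^{d/2}e^{-G}$. Since $D$ is convex and contains $0$, we have $G'\ge0$ and $G(0+)=0$. Let $\nu_s$ be the probability measure on $D$ with density $Z^{-1}e^{-|z|^2/(2\sigma^2)}$.

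\begin{lemma}\label{logmean}
For every $w\in D$,
\[
\int_D\log\frac{p_D(t/2,w,z)}{p(t/2,0,z)}\,d\nu_{t/2}(z)\ge G(t/2)-\frac{|w|^2}{t}.
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. The function $u(s,z)=p_D(s+\varepsilon,w,z)$ is smooth and positive on $[0,t/2]\times\overline D$. For $0<s<t/2$ define
\[
q=\frac{t-2s}{t-s}\in(0,1),\qquad\phi(s,z)=-\frac{|z|^2}{t-2s},\qquad J(s)=\int_D(ue^\phi)^q\,dz .
\]
Since $q'=-t/(t-s)^2$, a direct computation gives
\begin{equation}\label{identities}
\begin{gathered}
\sigma^2q'=-(1-q),\qquad\frac{q'}{q}\,z=\Big(1-\frac q2\Big)\nabla\phi,\\
\partial_s\phi+\frac12|\nabla\phi|^2=0,\qquad(\log\sigma^2)'=\frac qs .
\end{gathered}
\end{equation}

Let $\rho=(ue^\phi)^q/J$ and $\xi=\nabla\log u$, so that $\nabla\log\rho=q(\xi+\nabla\phi)$. Using the heat equation, and integrating by parts with $\partial_nu=0$, we get
\begin{align*}
\Big(\frac{\log J}{q}\Big)'&=\frac{q'}{q^2}\int_D\rho\log\rho+\int_D\Big(\partial_s\phi+\frac{\Delta u}{2u}\Big)\rho\\
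&=\frac{q'}{q^2}\int_D\rho\log\rho+\int_D\Big(\partial_s\phi+\frac{1-q}{2}|\xi|^2-\frac q2\nabla\phi\cdot\xi\Big)\rho .
\end{align*}
Since $q'<0$, inequality \eqref{lsi2} and the first two identities in \eqref{identities} give
\[
\frac{q'}{q^2}\int_D\rho\log\rho\ge\int_D\Big(-\frac{1-q}{2}|\xi+\nabla\phi|^2+\Big(1-\frac q2\Big)\nabla\phi\cdot(\xi+\nabla\phi)\Big)\rho-\frac{q'}{q^2}\log Z .
\]
When we substitute this in the previous formula, all terms containing $\xi$ cancel. The remaining integrand is $(\partial_s\phi+\frac12|\nabla\phi|^2)\rho=0$. Hence
\begin{equation}\label{Jineq}
\Big(\frac{\log J}{q}\Big)'\ge\Big(\frac1q\Big)'\log Z .
\end{equation}

Consider now
\[
\Lambda(s)=\frac1q\log\frac JZ+\frac d2\log(2\pi s).
\]
By \eqref{identities} we have $(\log Z)'=\frac{dq}{2s}-G'$. So \eqref{Jineq} gives $\Lambda'\ge G'/q\ge G'$, and $\Lambda-G$ is nondecreasing.

As $s\to0$ we have $q=1+O(s)$ and $\sigma^2/s\to1$, and therefore
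\[
\Lambda(s)-G(s)\to\log\int_Du(0,z)\,e^{-|z|^2/t}dz .
\]
To find the limit at $t/2$, observe that $q\phi=-\frac{|z|^2}{2\sigma^2}+\frac{q|z|^2}{2s}$. This shows that
\[
\Lambda(s)=\frac1q\log\int_D\Big(\frac{u(s,z)}{p(s,0,z)}\Big)^qd\nu_s(z).
\]
As $s\to t/2$ we have $q\to0$, and the logarithm of the ratio converges uniformly on $\overline D$. We obtain
\[
\int_D\log\frac{u(t/2,z)}{p(t/2,0,z)}\,d\nu_{t/2}(z)-G(t/2)\ge\log\int_Dp_D(\varepsilon,w,z)\,e^{-|z|^2/t}dz ,
\]
and the lemma follows by letting $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds} i)]
Write $G=G(t/2)=-\log\gamma(2D/\sqrt t)$ and $\nu=\nu_{t/2}$. On $D$ we have
\[
p(t/2,0,z)^2\,dz=(2\pi t)^{-d/2}e^{-G}\,d\nu(z).
\]
By the semigroup property, Jensen's inequality and Lemma \ref{logmean},
\begin{align*}
p_D(t,x,y)&=(2\pi t)^{-d/2}e^{-G}\int_D\frac{p_D(t/2,x,z)}{p(t/2,0,z)}\cdot\frac{p_D(t/2,y,z)}{p(t/2,0,z)}\,d\nu(z)\\
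&\ge(2\pi t)^{-d/2}\exp\Big(G-\frac{|x|^2+|y|^2}{t}\Big).
\end{align*}
Since $y=-x$, we have $|x|^2+|y|^2=\frac12|x-y|^2$, and \eqref{lower} follows.
\end{proof}

\subsection{An estimate on the boundary}\label{sec:boundary}

In the proof of the upper bound a boundary integral with an unfavorable sign will appear. We will control it by the divergence theorem, applied to a Gaussian smoothing of the vector field joining a convex body to a point.

\begin{lemma}\label{field}
Let $Q$ be a symmetric body, let $V(w)=-\log\gamma(Q-w)$ and let $\eta=\nabla V$. Then for every $w\in\R^d$,
\[
w-\eta(w)\in Q,\qquad|\eta|^2\le w\cdot\eta,\qquad\Div\eta\le w\cdot\eta+2\log\frac{\gamma(Q)}{\gamma(Q/2)} .
\]
\end{lemma}

\begin{proof}
Consider the law $N(w,I)$ conditioned on $Q$. Differentiating under the integral sign shows that its mean is $w-\eta(w)$ and its covariance matrix is $I-\nabla^2V(w)$. This proves the first claim and, together with \eqref{prekopa}, gives $0\le\nabla^2V\le I$.

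Since $V$ is even, $\eta(0)=0$. Thus $\eta(w)=Hw$, where $H=\int_0^1\nabla^2V(\tau w)\,d\tau$ is a symmetric matrix with $0\le H\le I$. The second claim follows from $H^2\le H$. By \eqref{anderson} and Taylor's formula we also have
\begin{equation}\label{descent}
V(0)\le V(w-\eta(w))\le V(w)-\tfrac12|\eta(w)|^2 .
\end{equation}

Let $W(w,r)=-\log\gamma(rQ-w)$, so that $V=W(\cdot,1)$. The function
\[
(\tau,w)\mapsto\int_Qp(\tau,w,v)\,dv=\exp\Big(-W\Big(\frac{w}{\sqrt\tau},\frac1{\sqrt\tau}\Big)\Big)
\]
solves the heat equation. At $\tau=1$ this says that
\begin{equation}\label{heatV}
\Div\eta=|\eta|^2-w\cdot\eta-\partial_rW(w,1).
\end{equation}
By \eqref{prekopa}, $W$ lies above its tangent plane at $(w,1)$, so
\[
W(0,\tfrac12)\ge V(w)-w\cdot\eta-\tfrac12\partial_rW(w,1).
\]
Combining this with \eqref{descent}, we find
\[
-\partial_rW(w,1)\le2\big(W(0,\tfrac12)-V(0)\big)-|\eta|^2+2w\cdot\eta .
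\]
Substitution in \eqref{heatV} proves the third claim.
\end{proof}

\begin{lemma}\label{trace}
Let $K$ be a symmetric body and let $\omega$ be the density of $N(c,\sigma^2I)$. If $\varphi\in C^1(\overline D)$ and $\int_D\varphi^2\omega=1$, then
\[
\int_{\partial D}\big((z-c)\cdot n-h_K(n)\big)\varphi^2\omega\,dS\le\frac98\,\sigma^2\int_D|\nabla\varphi|^2\omega+2b,
\]
where
\[
b=\log\frac{\gamma(K/(3\sigma))}{\gamma(K/(6\sigma))}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{field} to $Q=K/(3\sigma)$ and put $\zeta(z)=3\sigma\,\eta\big(\frac{z-c}{3\sigma}\big)$. Then
\[
z-c-\zeta\in K,\qquad|\zeta|^2\le(z-c)\cdot\zeta,\qquad\Div\zeta\le\frac{(z-c)\cdot\zeta}{9\sigma^2}+2b .
\]
The first property gives $\zeta\cdot n\ge(z-c)\cdot n-h_K(n)$ on $\partial D$. The other two give
\[
\frac{\Div(\omega\zeta)}{\omega}=\Div\zeta-\frac{(z-c)\cdot\zeta}{\sigma^2}\le2b-\frac{8|\zeta|^2}{9\sigma^2}.
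\]
By the divergence theorem,
\[
\int_{\partial D}(\zeta\cdot n)\,\varphi^2\omega\,dS\le2b+\int_D\Big(2\varphi\,\zeta\cdot\nabla\varphi-\frac{8|\zeta|^2\varphi^2}{9\sigma^2}\Big)\omega\le2b+\frac98\,\sigma^2\int_D|\nabla\varphi|^2\omega .\qedhere
\]
\end{proof}

\subsection{The upper bound}\label{sec:upper}

We now work under the hypotheses of Theorem \ref{bounds} ii). For $0<s\le t/2$ put
\[
f(s,z)=\frac{p_D(s,x,z)}{p(s,x,z)},\qquad\omega_s(z)=\frac{p(s,x,z)\,p(t-s,z,y)}{p(t,x,y)} .
\]
Thus $\omega_s$ is the density of $N(c,\sigma^2I)$, where $c=c(s)=x+\frac st(y-x)\in m+K$. We write $g(r)=-\log\gamma(rK)$, a decreasing function of $r>0$.

\begin{lemma}\label{L2}
We have
\[
\log\int_Df(t/2,z)^2\,\omega_{t/2}(z)\,dz\le g\Big(\frac{1}{192\sqrt t}\Big).
\]
\end{lemma}

\begin{proof}
Define
\[
\theta=\Big(\frac{s}{t-s}\Big)^{1/3},\qquad q=1+\theta,\qquad\Phi(s)=\frac1q\log\int_Df^q\omega_s .
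\]
The exponent $q$ increases from $1$ to $2$, and $q'=\theta/(3\sigma^2)$. We compute $\Phi'$, estimate it, and then find the initial value of $\Phi$.

\emph{Step 1.} Let $\mathbf v=\frac12\big(\frac{z-x}{s}-\frac{z-y}{t-s}\big)$. From the heat equations for $p$ and $p_D$ we obtain
\[
\partial_s\omega_s=-\Div(\omega_s\mathbf v),\qquad\partial_sf=\frac{\Div(\omega_s\nabla f)}{2\omega_s}-\mathbf v\cdot\nabla f .
\]
The Neumann condition becomes $\partial_nf=f\,(z-x)\cdot n/s$ on $\partial D$. For a fixed exponent $q$, it follows that
\[
\partial_s(f^q\omega_s)=\frac q2f^{q-1}\Div(\omega_s\nabla f)-\Div(f^q\omega_s\mathbf v).
\]
Put $\varphi^2=f^q/\int_Df^q\omega_s$. Integrating the last identity over $D$, and adding the contribution of $q'$, we get
\begin{equation}\label{Phiprime}
\begin{split}
\Phi'={}&\frac{q'}{q^2}\int_D\varphi^2\log(\varphi^2)\,\omega_s-\frac{2\theta}{q^2}\int_D|\nabla\varphi|^2\omega_s\\
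&+\frac1{2q}\int_{\partial D}\Big(\theta\,\frac{(z-x)\cdot n}{s}+\frac{(z-y)\cdot n}{t-s}\Big)\varphi^2\omega_s\,dS .
\end{split}
\end{equation}

\emph{Step 2.} Let $\mathcal E=\sigma^2\int_D|\nabla\varphi|^2\omega_s$ and $r=1/(3\sigma)$. Since $D-c\supset19K\supset K/3$, inequality \eqref{lsi} shows that the first term in \eqref{Phiprime} is at most $\frac{q'}{q^2}(2\mathcal E+g(r))$. The second term equals $-\frac{q'}{q^2}\,6\mathcal E$.

For the third term, let $z\in\partial D$ and $a=(z-m)\cdot n$. Since $m+20K\subset D$, inequality \eqref{normal} gives $a\ge20h_K(n)$. The points $x$, $y$ and $c$ lie in $m+K$, so
\[
\max\{(z-x)\cdot n,\,(z-y)\cdot n\}\le\tfrac{21}{20}a,\qquad(z-c)\cdot n-h_K(n)\ge\tfrac{18}{20}a\ge0 .
\]
Also, since $s/(t-s)=\theta^3$ and $(1+\theta^2)(1+\theta)\le2(1+\theta^3)$,
\[
\frac1{2q}\Big(\frac\theta s+\frac1{t-s}\Big)=\frac{1}{2q\sigma^2}\cdot\frac{\theta+\theta^3}{1+\theta^3}\le\frac{\theta}{q^2\sigma^2}=\frac{3q'}{q^2}.
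\]
We apply Lemma \ref{trace}, in which $b=g(r/2)-g(r)$. It shows that the third term in \eqref{Phiprime} is at most
\[
\frac{3q'}{q^2}\cdot\frac{21}{18}\Big(\frac98\mathcal E+2b\Big)=\frac{q'}{q^2}\Big(\frac{63}{16}\mathcal E+7b\Big).
\]
Since $2-6+\frac{63}{16}<0$, the three estimates add up to
\[
\Phi'\le\frac{q'}{q^2}\Big(g(r)+7\big(g(r/2)-g(r)\big)\Big).
\]
By \eqref{Bthm} we have $g(r/2)\le\frac67g(r)+\frac17g(r/2^7)$, so the expression in parentheses is at most $g(r/128)$. Finally $r/128\ge1/(192\sqrt t)$, because $\sigma\le\sqrt t/2$. Therefore
\begin{equation}\label{Phiineq}
\Phi'\le\frac{q'}{q^2}\,g\Big(\frac1{192\sqrt t}\Big).
\end{equation}

\emph{Step 3.} We claim that $\limsup_{s\to0}\Phi(s)\le0$. Write
\[
\int_Df^q\omega_s=\int_Dp_D(s,x,z)\,f(s,z)^\theta\,\frac{p(t-s,z,y)}{p(t,x,y)}\,dz .
\]
For $s\le1$, the bound \eqref{gauss} with $\varepsilon=2$ gives
\[
p_D(s,x,z)\le Cs^{-d/2}e^{-|z-x|^2/(4s)},\qquad f(s,z)\le Ce^{|z-x|^2/(4s)} .
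\]
Since $D$ is bounded, $p(t-s,z,y)/p(t,x,y)\le e^{C(s+|z-x|)}$, where $C$ may depend on $t$ and $D$. As $\theta\to0$, the factor multiplying $p_D(s,x,z)$ is thus at most $\exp\big(\varepsilon_s(1+|z-x|^2/s)\big)$, with $\varepsilon_s\to0$ as $s\to0$. Since $p_D(s,x,\cdot)$ has integral $1$,
\[
\int_Df^q\omega_s\le1+C\int_{\R^d}\big(e^{\varepsilon_s(1+|w|^2)}-1\big)e^{-|w|^2/4}dw\longrightarrow1,
\]
which proves the claim.

Integrating \eqref{Phiineq} and using $\int_0^{t/2}q'q^{-2}ds=\frac12$, we obtain $2\Phi(t/2)\le g(1/(192\sqrt t))$. This is the assertion of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds} ii)]
Let $\tilde f$ be defined as $f$, with $x$ and $y$ exchanged. This exchange affects neither the hypotheses nor $\omega_{t/2}$, so Lemma \ref{L2} also applies to $\tilde f$. By the semigroup property and the Cauchy--Schwarz inequality,
\[
\frac{p_D(t,x,y)}{p(t,x,y)}=\int_Df(t/2,z)\,\tilde f(t/2,z)\,\omega_{t/2}(z)\,dz\le\exp g\Big(\frac1{192\sqrt t}\Big),
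\]
which is \eqref{upper}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

Fix $t>0$ and $x,y\in D_2$, and let $m=\frac12(x+y)$. Since $x,y\in z_0+K$ and $K$ is symmetric and convex, we have
\[
m\in z_0+K,\qquad x-m\in K,\qquad y-m\in K .
\]
The symmetric body $K'=384K$ therefore satisfies $x,y\in m+K'$ and
\[
m+20K'=m+7680K\subset z_0+7681K\subset D_1 .
\]
Theorem \ref{bounds} ii), applied to $D_1$ and $K'$, gives
\[
p_{D_1}(t,x,y)\le\frac{p(t,x,y)}{\gamma(2K/\sqrt t\,)} .
\]

On the other hand, $D_2-m$ is contained in a translate of $K$. By \eqref{anderson},
\[
\gamma\big(2(D_2-m)/\sqrt t\,\big)\le\gamma(2K/\sqrt t\,),
\]
and Theorem \ref{bounds} i), applied to $D_2$, gives
\[
p_{D_2}(t,x,y)\ge\frac{p(t,x,y)}{\gamma(2K/\sqrt t\,)} .
\]
The two bounds together prove Theorem \ref{main}. \qed

\section{Applications and the role of the hypotheses}\label{sec:ext}

In a symmetric domain, the two bounds of Theorem \ref{bounds} match up to a dilation by an absolute constant.

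\begin{corollary}\label{twosided}
If $D\subset\R^d$ is a symmetric body, then for all $t>0$ and $x,y\in D/21$,
\[
\frac{1}{\gamma(2D/\sqrt t\,)}\le\frac{p_D(t,x,y)}{p(t,x,y)}\le\frac{1}{\gamma\big(D/(4032\sqrt t\,)\big)} .
\]
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{lower} and \eqref{anderson}. The second is \eqref{upper} with $K=D/21$.
\end{proof}

\begin{remark}
Let $D_1,D_2$ be symmetric bodies, not necessarily nested, and let $r=2/\sqrt t$. By the corollary, $p_{D_1}(t,0,0)\le p_{D_2}(t,0,0)$ holds if $\gamma(rD_2)\le\gamma(rD_1/8064)$, and it can hold only if $\gamma(rD_2/8064)\le\gamma(rD_1)$. So, up to a universal dilation, comparing Neumann heat kernels at the center is the same as comparing Gaussian measures.
\end{remark}

We show next that the ball condition itself, with no dilation, is valid for no other smooth body.

\begin{theorem}\label{converse}
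Let $D\subset\R^d$ be a smooth convex domain, $d\ge2$, and let $x\in D$. The following are equivalent.
\begin{enumerate}
\item[i)] $D$ is a Euclidean ball centered at $x$.
\item[ii)] $p_D(t,x,y)\le p_{D'}(t,x,y)$ for every smooth convex domain $D'\subset D$ containing $x$, all $t>0$ and all $y\in D'$.
\item[iii)] $p_{D'}(t,x,y)\le p_D(t,x,y)$ for every smooth convex domain $D'\supset D$, all $t>0$ and all $y\in D$.
\end{enumerate}
In particular, every smooth convex domain is the larger domain in some counterexample to Chavel's conjecture, and the smaller domain in another.
\end{theorem}

\begin{proof}
That i) implies ii) and iii) is the content of the theorems of Chavel and Kendall. Assume that ii) or iii) holds.

Let $\Sigma$ be the relatively open part of $\partial D$ on which all principal curvatures are positive. It is nonempty, since it contains the points of $\partial D$ farthest from $x$. Take a smooth function $\psi\ge0$ on $\partial D$ with compact support in $\Sigma$. For small $|\varepsilon|$, the surface $\{z-\varepsilon\psi(z)n(z):z\in\partial D\}$ bounds a smooth convex domain $D_\varepsilon$, and these domains decrease with $\varepsilon$. Fix $\lambda>0$ and put
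\[
R^\varepsilon_y(z)=\int_0^\infty e^{-\lambda t}p_{D_\varepsilon}(t,y,z)\,dt,\qquad R_y=R^0_y .
\]
For $y\in D\setminus\{x\}$, Hadamard's variational formula states that
\begin{equation}\label{hadamard}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}R_x^\varepsilon(y)=\int_{\partial D}\Big(\frac12\nabla R_x\cdot\nabla R_y+\lambda R_xR_y\Big)\psi\,dS .
\end{equation}
We recall why. The derivative exists by the usual change of variables (\cite[Chapter 5]{HP}), so it can be computed with $\varepsilon>0$. Write $\mathcal E_A(u,w)=\int_A(\frac12\nabla u\cdot\nabla w+\lambda uw)$ and $w_y=R_y^\varepsilon-R_y$. Green's formula gives
\[
w_x(y)=\mathcal E_{D\setminus D_\varepsilon}(R_x,R_y)+\mathcal E_{D_\varepsilon}(w_x,w_y).
\]
The functions $w_x,w_y$ solve $\frac12\Delta w=\lambda w$ in $D_\varepsilon$ with Neumann data of size $O(\varepsilon)$. So the last term is $O(\varepsilon^2)$, and \eqref{hadamard} follows.

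Each of ii) and iii) implies that \eqref{hadamard} is nonnegative. Since $\psi$ is arbitrary,
\begin{equation}\label{pointwise}
\nabla R_x\cdot\nabla\log R_y\ge-2\lambda R_x\qquad\text{on }\Sigma,\text{ for all }y\in D\setminus\{x\}.
\end{equation}
By the Neumann condition, $\nabla R_x$ is tangent to $\partial D$. Suppose that it does not vanish at some $z_1\in\Sigma$, and follow its integral curve inside $\Sigma$ from $z_1$ to a point $z_2\ne z_1$. Integrating \eqref{pointwise} along this curve, we get $R_y(z_1)\le CR_y(z_2)$ with $C$ independent of $y$. Now let $y\to z_1$. The left side tends to infinity, because $p_D\ge p$ and $d\ge2$. The right side stays bounded, by \eqref{gauss}. This is a contradiction.

Thus, for every $\lambda>0$, the function $R_x$ is constant on each connected component $\Sigma_0$ of $\Sigma$. By uniqueness of the Laplace transform, so is $p_D(t,x,\cdot)$ for every $t>0$. As in the study of stationary isothermic surfaces (\cite{MS}), we now let $t\to0$. By \eqref{gauss} and $p_D\ge p$ we have $-2t\log p_D(t,x,z)\to|x-z|^2$, so $\Sigma_0$ lies on a sphere centered at $x$. By continuity, the principal curvatures are then positive on the closure of $\Sigma_0$. Hence $\Sigma_0$ is both open and closed in the connected set $\partial D$, and i) follows.
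\end{proof}

\begin{remark}
Let $\kappa_*$ be the infimum of the numbers that can replace $8000$ in Theorem \ref{main}. Theorem \ref{converse} provides a smooth symmetric body $K$ and a convex domain $D_2\subset K$ such that $p_K>p_{D_2}$ at some point $(t,x,y)$. By scaling and continuity, the same is true with $(1+\varepsilon)K$ in place of $K$ for small $\varepsilon$. Thus $1<\kappa_*\le7681$. We do not know the value of $\kappa_*$, and we have not tried to optimize the constants.
\end{remark}

We conclude by showing that the symmetry of $K$ cannot be dropped from Theorem \ref{main}. The same example shows that the constant in that theorem cannot be moved from the domain to the kernel.

\begin{theorem}\label{nonsym}
For all $d\ge2$, $\kappa\ge1$ and $M\ge1$ there are smooth convex domains $D_1,D_2\subset\R^d$ and points $x,y\in D_2$ such that
\[
x+\kappa(D_2-x)\subset D_1\qquad\text{and}\qquad p_{D_1}(1,x,y)>M\,p_{D_2}(1,x,y).
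\]
\end{theorem}

The idea is that a Brownian bridge gains a factor of almost $2$ from each side of a polygon that it follows closely, and that it can follow many sides on different time scales. We need a comparison with a half-plane, which we prove by Chavel's integration by parts.

\begin{lemma}\label{halfplane}
Let $P\subset\R^2$ be a convex polygonal domain, possibly unbounded, and let $H\supset P$ be the half-plane determined by one of its sides. Let $z,w\in P$, and assume that the orthogonal projection $z^*$ of $z$ onto $\partial H$ is an interior point of that side. Then for all $\tau>0$,
\[
\frac{p_P(\tau,z,w)}{p(\tau,z,w)}\ge\frac{p_H(\tau,z,w)}{p(\tau,z,w)}=1+\exp\Big(-\frac{2\dist(z,\partial H)\dist(w,\partial H)}{\tau}\Big).
\]
\end{lemma}

\begin{proof}
The equality follows from $p_H(s,z,\cdot)=p(s,z,\cdot)+p(s,2z^*-z,\cdot)$. By Lemma \ref{approx}, we may replace $P$ by a smooth convex domain $D\subset H$ with $z,w\in D$ and $z^*\in\partial D$.

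On $\overline H$ the first Gaussian in $p_H$ is at least as large as the second. Hence $\nabla_up_H(s,z,u)=-s^{-1}(u-z')\,p_H(s,z,u)$ for some point $z'$ of the segment $[z,z^*]\subset\overline D$. By \eqref{normal}, $\partial_np_H(s,z,\cdot)\le0$ on $\partial D$. So
\[
\frac{d}{ds}\int_Dp_H(s,z,u)\,p_D(\tau-s,u,w)\,du=\frac12\int_{\partial D}\partial_np_H(s,z,u)\,p_D(\tau-s,u,w)\,dS\le0 .
\]
The integral on the left tends to $p_D(\tau,z,w)$ as $s\to0$, and to $p_H(\tau,z,w)$ as $s\to\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsym}]
It suffices to find unbounded polygonal domains in the plane with the two stated properties. We can then multiply them by $\R^{d-2}$ and apply Lemma \ref{approx}, approximating first the smaller domain and then the larger one.

Fix an integer $N\ge2$ and $\delta\in(0,\frac12)$. Put $s_0=0$ and, for $1\le j\le N$,
\[
r_j=\delta^{4(N-j)},\qquad s_j=r_j^2,\qquad\ell_j(u)=\delta^3r_j+\frac{2u}{\delta r_j}.
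\]
The slopes of the affine functions $\ell_j$ decrease with $j$, and $\ell_j=\ell_{j+1}$ at $u=s_j/2$. Therefore $\ell_j$ is strictly the smallest of them in a neighborhood of $u=s_{j-1}$. For $L>0$ let
\[
H_j=\{(z^1,z^2):z^2+\ell_j(z^1/L)>0\},\qquad P=\bigcap_{j=1}^NH_j ,
\]
and let $x=(0,0)$ and $y=(L,0)$.

The Brownian bridge from $x$ to $y$ of duration $1$ is $X_s=(Ls+\tilde\beta_s,\beta_s)$, where $\beta,\tilde\beta$ are independent standard bridges. By the semigroup property,
\begin{equation}\label{bridge}
\frac{p_P(1,x,y)}{p(1,x,y)}=E\Big[\prod_{j=1}^N\frac{p_P}{p}\big(s_j-s_{j-1},X_{s_{j-1}},X_{s_j}\big);\ X_{s_1},\dots,X_{s_{N-1}}\in P\Big].
\end{equation}
Let $A$ be the event that $|\beta_{s_j}|\le r_j/(2\delta)$ for $1\le j\le N$. By Chebyshev's inequality, $A$ has probability at least $1-4N\delta^2$. On $A$ we have, for $1\le j\le N$,
\[
0<\beta_{s_{j-1}}+\ell_j(s_{j-1})\le4\delta^3r_j,\qquad0<\beta_{s_j}+\ell_j(s_j)\le\frac{4r_j}{\delta}.
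\]
As $L\to\infty$, these two quantities are the limits of the signed distances from $X_{s_{j-1}}$ and $X_{s_j}$ to $\partial H_j$.

Moreover, on $A$ and for $L$ large (depending on the sample), $X_{s_{j-1}}$ lies in $P$. Its projection onto $\partial H_j$ has first coordinate $Ls_{j-1}+O(1)$, so it is interior to the corresponding side of $P$. Since $s_j-s_{j-1}\ge r_j^2/2$, Lemma \ref{halfplane} and Fatou's lemma applied to \eqref{bridge} give
\[
\liminf_{L\to\infty}\frac{p_P(1,x,y)}{p(1,x,y)}\ge(1-4N\delta^2)\big(1+e^{-64\delta^2}\big)^N .
\]
The right side tends to $2^N$ as $\delta\to0$. We can therefore choose $N$, $\delta$ and $L$ so that $p_P(1,x,y)>4Mp(1,x,y)$.

Take $D_1=P$ and $D_2=(-\varepsilon,\infty)^2$. Each $\ell_j$ is increasing and $\ell_j(0)>0$, so $\kappa D_2\subset P$ when $\varepsilon>0$ is small. The reflection principle gives $p_{D_2}\le4p$, which concludes the proof.
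\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} D. Bakry, F. Bolley, I. Gentil, \emph{Dimension dependent hypercontractivity for Gaussian kernels}, Probab. Theory Related Fields \textbf{154} (2012), 845--874.

\bibitem{BCL} D. Bakry, D. Concordet, M. Ledoux, \emph{Optimal heat kernel bounds under logarithmic Sobolev inequalities}, ESAIM Probab. Statist. \textbf{1} (1997), 391--407.

\bibitem{BB} R. F. Bass, K. Burdzy, \emph{On domain monotonicity of the Neumann heat kernel}, J. Funct. Anal. \textbf{116} (1993), 215--224.

\bibitem{Borell} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem{BC} K. Burdzy, Z.-Q. Chen, \emph{Weak convergence of reflecting Brownian motions}, Electron. Comm. Probab. \textbf{3} (1998), 29--33.

\bibitem{Caffarelli} L. A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

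\bibitem{CZ} R. A. Carmona, W. Zheng, \emph{Reflecting Brownian motions and comparison theorems for Neumann heat kernels}, J. Funct. Anal. \textbf{123} (1994), 109--128.

\bibitem{Chavel} I. Chavel, \emph{Heat diffusion in insulated convex domains}, J. London Math. Soc. (2) \textbf{34} (1986), 473--478.

\bibitem{CFM} D. Cordero-Erausquin, M. Fradelizi, B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. \textbf{214} (2004), 410--427.

\bibitem{Davies} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{FL} R. L. Frank, S. Larson, \emph{Uniform bounds for Neumann heat kernels and their traces in convex sets}, arXiv:2601.07341 (2026).

\bibitem{Funano} K. Funano, \emph{A note on domain monotonicity for the Neumann eigenvalues of the Laplacian}, Illinois J. Math. \textbf{67} (2023), 677--686.

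\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{HP} A. Henrot, M. Pierre, \emph{Shape variation and optimization}, European Mathematical Society, 2018.

\bibitem{Hsu} E. P. Hsu, \emph{A domain monotonicity property of the Neumann heat kernel}, Osaka J. Math. \textbf{31} (1994), 215--223.

\bibitem{Kendall} W. S. Kendall, \emph{Coupled Brownian motions and partial domain monotonicity for the Neumann heat kernel}, J. Funct. Anal. \textbf{86} (1989), 226--236.

\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{MS} R. Magnanini, S. Sakaguchi, \emph{Matzoh ball soup: heat conductors with a stationary isothermic surface}, Ann. of Math. (2) \textbf{156} (2002), 931--946.

\bibitem{Pascu} M. N. Pascu, \emph{Mirror coupling of reflecting Brownian motion and an application to Chavel's conjecture}, Electron. J. Probab. \textbf{16} (2011), 504--530.

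\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\end{thebibliography}

\end{document}
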